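\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title[Discrete representations of Euler number zero]{Classification of discrete surface group representations of Euler number zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma_g$ be a closed oriented surface of genus $g$. We study the representations $\pi_1(\Sigma_g)\to PSL(2;\R)$ with discrete image and Euler number zero, up to the action of the mapping class group. We prove that such a representation is determined by its image $\Gamma$, unless $\Gamma$ is cocompact, one of its periods is larger than and prime to the least common multiple of the others, and $g$ takes one explicit value. In that case we give a finite list of normal forms. In all cases, two such representations with the same image become equivalent after adding a single trivial handle. We determine all the orbits in genus two, where this handle is sometimes needed. As an application, we classify the $\pi_1$-surjective maps from surfaces to aspherical Seifert homology spheres in all but finitely many explicit genera.
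\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\geq 1$, and write
\[ \pi_g=\pi_1(\Sigma_g)=\langle \alpha_1,\beta_1,\ldots,\alpha_g,\beta_g\mid [\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\rangle . \]
Two homomorphisms $\rho,\rho'\colon\pi_g\to G$ are called \emph{equivalent} if $\rho'=\rho\circ f_*$ for a homeomorphism $f$ of $\Sigma_g$ preserving the orientation and the base point. This includes conjugation by elements of the image. Our purpose is to classify the representations $\pi_g\to PSL(2;\R)$ with discrete image and Euler number zero up to equivalence.

The classification of epimorphisms $\pi_g\to G$ is an old problem, which underlies the classification of group actions on surfaces, of maps of surfaces and of flat bundles. The obvious invariant is the image of the fundamental class in $H_2(G;\Z)$. By an argument of Livingston \cite{Li85}, it becomes complete after sufficiently many trivial handles are added. In a fixed genus the answer is known only for special groups $G$, and among Fuchsian groups the situation is as follows. Free groups were treated by Zieschang \cite{Zi64} and Grigorchuk--Kurchanov \cite{GK90}. Closed surface groups were treated by Gabai--Kazez \cite{GK87} in non-zero degree, while the case of degree zero follows from theorems of Kneser \cite{Kn30} and Louder \cite{Lo15}. Kasuya--Noda \cite{KN} treated free products of cyclic groups, and hence all finitely generated Fuchsian groups that are not cocompact.

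This leaves the cocompact groups with torsion. For non-zero Euler number, Faraco \cite{Fa26} has recently determined which of these representations are holonomies of branched hyperbolic structures. For Euler number zero, the closest earlier results concern the Nielsen classes of generating tuples, and they show that torsion causes real complications. Lustig--Moriah \cite{LM} distinguish many Nielsen classes of minimal size. Dutra \cite{Du20} represents the generating tuples of sufficiently large orbifold groups by almost orbifold coverings, and does the same for generating pairs of triangle groups in \cite{Du21}. Dutra--Weidmann \cite{DW} obtain irreducible generating tuples from such coverings. We shall see that nearly all of this variety disappears under the mapping class group.

For a tuple $\x=(x_1,\ldots,x_g)\in G^g$, define $\rho_{\x}\colon\pi_g\to G$ by $\rho_{\x}(\alpha_i)=1$ and $\rho_{\x}(\beta_i)=x_i$. These are the homomorphisms that extend over the standard handlebody. Our first step is the following.

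\begin{theorem}\label{handlebody}
Every representation $\pi_g\to PSL(2;\R)$ with discrete image and Euler number zero is equivalent to $\rho_{\x}$ for some tuple $\x$.
\end{theorem}

This is the orbifold version of Kneser's theorem, and it can also be deduced from the simple loop theorem of Hass \cite{Ha87}. We prove it with charts, since we need a quantitative form of the argument later.

Now let $\Gamma$ be a cocompact Fuchsian group of signature $(h;p_1,\ldots,p_k)$, where $2\leq p_1\leq\cdots\leq p_k$. Thus
\[ \Gamma=\langle a_1,b_1,\ldots,a_h,b_h,c_1,\ldots,c_k\mid c_1^{p_1},\ldots,c_k^{p_k},\,r\rangle,\quad r=[a_1,b_1]\cdots[a_h,b_h]c_1\cdots c_k . \]
We call an epimorphism $\pi_g\to\Gamma$ \emph{standard} if it is equivalent to $\rho_{\x}$ with
\[ \x=(a_1,b_1,\ldots,a_h,b_h,c_1,\ldots,c_{k-1},1,\ldots,1). \]
Let $\Gamma_j$ be the group defined by the above presentation without the relator $c_j^{p_j}$. It is a free product of cyclic groups, and it surjects onto $\Gamma$.

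\begin{definition}\label{exceptional}
We call $\Gamma$ \emph{exceptional} if $k\geq2$ and the integer $m=\lcm(p_1,\ldots,p_{k-1})$ satisfies the following conditions.
\begin{enumerate}
\item $p_k>m$ and $\gcd(p_k,m)=1$.
\item There is a homomorphism $\chi\colon\Gamma_k\to\Z/m$ such that $\chi(c_k)=1$ and $\chi(c_i)$ has order $p_i$ for every $i<k$.
\end{enumerate}
In this case we put
\[ g_\Gamma=1+m\Bigl(2h+k-2-\sum_{i<k}\frac1{p_i}\Bigr). \]
\end{definition}

For $\chi$ as in (2), the kernel of $\chi$ is free of rank $g_\Gamma$ by the Riemann--Hurwitz formula. Its image in $\Gamma$ contains $c_k^m$, hence $c_k$, and so is all of $\Gamma$. A basis of the kernel therefore gives a generating tuple $\x$ of $\Gamma$, and we write $\rho_\chi=\rho_{\x}$. The equivalence class of $\rho_\chi$ does not depend on the basis. The following is our main theorem.

\begin{theorem}\label{main}
Let $\Gamma$ be a cocompact Fuchsian group and $\rho\colon\pi_g\to\Gamma$ an epimorphism of Euler number zero. Then one of the following holds.
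\begin{enumerate}
\item $\rho$ is standard.
\item $\Gamma$ is exceptional, $g=g_\Gamma$, and $\rho$ is equivalent to $\rho_\chi$ for one of the finitely many $\chi$ in Definition~\ref{exceptional}.
\end{enumerate}
\end{theorem}

The \emph{stabilization} of $\rho\colon\pi_g\to G$ is the homomorphism $\pi_{g+1}\to G$ that agrees with $\rho$ on the first $2g$ generators and kills the last two.

\begin{corollary}\label{image}
Let $\rho_1,\rho_2\colon\pi_g\to PSL(2;\R)$ have Euler number zero and the same discrete image $\Gamma$.
\begin{enumerate}
\item Unless $\Gamma$ is exceptional and $g=g_\Gamma$, the representations $\rho_1$ and $\rho_2$ are equivalent.
\item In all cases, their stabilizations are equivalent.
\end{enumerate}
\end{corollary}

The exception in (1) cannot be removed. In genus two we determine the orbits exactly.

\begin{theorem}\label{genus two}
Let $\Gamma$ be a Fuchsian group. If $\Gamma$ is a cocompact triangle group of type $(2,3,p)$, $(2,4,p)$ or $(3,3,p)$, with $p$ prime to the other two periods, then there are exactly two equivalence classes of epimorphisms $\pi_2\to\Gamma$ of Euler number zero. Otherwise there is at most one.
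\end{theorem}

The representations $\rho_\chi$ are the analogues of horizontal Heegaard splittings of Seifert manifolds, and the inequality $p_k>m$ also occurs in Sedgwick's irreducibility criterion for those splittings \cite{Se99}. When $g_\Gamma\geq4$, we do not decide in general whether the finitely many normal forms in genus $g_\Gamma$ are pairwise inequivalent. This is the only question about Euler number zero that Theorem~\ref{main} leaves open. We prove nothing about non-zero Euler number.

Finally, lifting through a central extension gives the following application.

\begin{theorem}\label{seifert}
Let $M$ be a Seifert integral homology sphere with infinite fundamental group and $k$ singular fibers, and let $\Gamma$ be the group of its base orbifold. Suppose that $g\geq k$, and that $g\neq g_\Gamma$ if $\Gamma$ is exceptional. Then for any two $\pi_1$-surjective maps $\varphi_1,\varphi_2\colon\Sigma_g\to M$, there is an orientation preserving homeomorphism $f$ of $\Sigma_g$ such that $\varphi_1\circ f$ is homotopic to $\varphi_2$.
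\end{theorem}

The paper is organized as follows.
\begin{itemize}
\item In \S2 we collect facts about free products of cyclic groups (\S2.1), labelled graphs (\S2.2) and complexes (\S2.3). In \S3 we study the cancellation of discs in a chart and prove Theorem~\ref{handlebody}.
\item In \S4 we factor $\rho$ through a complex of least cost (\S4.1) and show that this complex comes from an almost covering of the orbifold (\S4.2). Twisting along a curve with elliptic holonomy then forces the almost covering to be cyclic (\S4.3), which leads to Theorem~\ref{main}.
\item In \S5 we prove Theorems~\ref{genus two} and~\ref{seifert}.
\end{itemize}

\section{Preliminaries}

\subsection{Free products of cyclic groups}

\begin{prop}\label{moves}
Let $G$ be a group.
\begin{enumerate}
\item If $\x,\y\in G^g$ are Nielsen equivalent, then $\rho_{\x}$ and $\rho_{\y}$ are equivalent.
\item Let $\rho\colon\pi_g\to G$, and suppose that $\rho(\alpha_i)$ and $\rho(\beta_i)$ generate a cyclic group $\langle x\rangle$. Then the equivalence class of $\rho$ is unchanged if these two values are replaced by $1$ and $x$.
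\end{enumerate}
\end{prop}
\begin{proof}
Every automorphism of the fundamental group of a handlebody is induced by an orientation preserving homeomorphism \cite{Gr64}. This gives (1). The Dehn twists in the $i$-th handle fix the other generators and act on the pair $(\rho(\alpha_i),\rho(\beta_i))$ through $SL(2;\Z)$. This group is transitive on the generating pairs of a cyclic group, which gives (2).
\end{proof}

\begin{theorem}[Kasuya--Noda {\cite[Theorem 3.1]{KN}}]\label{KN}
Let $P=\langle x_1\rangle*\cdots*\langle x_n\rangle$ be a free product of non-trivial cyclic groups. If $\rho\colon\pi_g\to P$ is an epimorphism, then $g\geq n$ and $\rho$ is equivalent to $\rho_{\x}$ with $\x=(x_1,\ldots,x_n,1,\ldots,1)$. In particular, any two epimorphisms $\pi_g\to P$ are equivalent.
\end{theorem}

The statement in \cite{KN} concerns subgroups of free products of finite cyclic groups. Every $P$ as above is such a subgroup, because $\Z$ embeds in $\Z/2*\Z/2$. We write $n=\rank P$.

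\begin{corollary}\label{standard}
The composite of any epimorphism $\pi_g\to\Gamma_j$ with $\Gamma_j\to\Gamma$ is standard.
\end{corollary}
\begin{proof}
By Theorem~\ref{KN}, it is given by the tuple of all the generators except $c_j$, followed by trivial entries. By the relation $r=1$, Nielsen moves exchange $c_k$ for $c_j$.
\end{proof}

\subsection{Labelled graphs}

From now until the end of \S4, we fix a cocompact Fuchsian group $\Gamma$ with the presentation in \S1. Let $\Pi$ be the group defined by that presentation without the relator $r$. Put $C_j=\langle c_j\rangle\leq\Pi$ and $\ell=2h+k$. Note that $\ell\geq3$.

\begin{definition}
A \emph{labelled graph} is a finite connected oriented graph $G$ with the following data.
\begin{enumerate}
\item Each vertex is either \emph{ordinary} or a \emph{cone vertex} of some type $j\in\{1,\ldots,k\}$. A cone vertex $w$ of type $j$ carries a subgroup $K_w\leq C_j$.
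\item Each edge $e$ has one of the $\ell$ types $a_i$, $b_i$, $s_j$, and a label $u(e)\in\Pi$. An edge of type $a_i$ or $b_i$ joins ordinary vertices, and its label is its type. An edge of type $s_j$, called a \emph{spoke}, runs from an ordinary vertex to a cone vertex of type $j$, and its label lies in $C_j$.
\end{enumerate}
\end{definition}

We regard $G$ as a graph of groups with trivial edge groups, so that $\pi_1(G)$ is a free product of cyclic groups. Reading the labels and the vertex group elements along a loop defines a homomorphism $\pi_1(G)\to\Pi$.

A \emph{morphism} $G\to G'$ is a map of graphs, written $w\mapsto w'$ and $e\mapsto e'$, that preserves types and orientations and satisfies the following. For each cone vertex $w$ of type $j$ we have $K_w\leq K_{w'}$, and there is $t_w\in C_j$ such that $u(e)t_w\in u(e')K_{w'}$ for all the spokes $e$ at $w$. A morphism induces a homomorphism of fundamental groups compatible with the maps to $\Pi$.

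Let $R$ be the labelled graph with one ordinary vertex, one edge of each type, and vertex groups $C_1,\ldots,C_k$. Then $\pi_1(R)=\Pi$.

Two distinct edges of the same type are said to \emph{conflict} if they start at the same ordinary vertex, or end at the same ordinary vertex, or end at the same cone vertex $w$ and have labels in the same coset of $K_w$. A graph without conflicts is \emph{folded}. We use the following standard facts about Stallings folds (see \cite{St83,KWM}).

\begin{lemma}\label{fold}
\begin{enumerate}
\item If $e$ and $f$ conflict in $G$, there is a $\pi_1$-surjective morphism $G\to G'$, called a fold, such that $G'$ has one edge fewer than $G$ and every morphism from $G$ to a folded graph factors through $G'$.
\item If $W$ is folded and $\pi_1(W)\to\Pi$ is surjective, then $W\cong R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), identify $e$ with $f$. If this merges two cone vertices, first translate the labels at one of them so that $u(e)=u(f)$, and give the new vertex the product of the two groups. If $e$ and $f$ end at the same cone vertex, adjoin $u(e)u(f)^{-1}$ to its group. The assertions are then immediate.

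For (2), the Bass--Serre tree of $W$ maps to that of $R$ equivariantly and locally injectively, hence injectively. The image is a $\Pi$-invariant subtree, and $\Pi$ acts minimally.
\end{proof}

\subsection{Complexes}

A \emph{dart} is an edge $e$ or its reverse $\bar e$. There are $2\ell$ types of darts, and each occurs once in the cyclic sequence
\[ \omega=(a_1,b_1,\bar a_1,\bar b_1,\ldots,a_h,b_h,\bar a_h,\bar b_h,s_1,\bar s_1,\ldots,s_k,\bar s_k). \]
An \emph{$r$-cycle} is a closed edge path with sequence of types $\omega$ such that
\begin{equation}\label{corner}
u(f)\in c_j^{-1}u(e)K_w
\end{equation}
whenever it passes through a cone vertex $w$ of type $j$ along $e\bar f$. After the appropriate element of $K_w$ is inserted at each such corner, it is a loop reading $r$. An \emph{$r$-path} is an edge path whose sequence of types is the cyclic sequence $\omega$ with one term deleted, and which satisfies \eqref{corner} at its interior vertices. In a folded graph, an $r$-path that shares a dart with an $r$-cycle is a part of that $r$-cycle.

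\begin{definition}
A folded graph is \emph{closed} if each of its $r$-paths extends to an $r$-cycle. A labelled graph $G$ is \emph{complete} if every closed folded graph that receives a morphism from $G$ is isomorphic to $R$.
\end{definition}

In the language of Todd--Coxeter coset enumeration, completeness says that $G$ collapses to $R$ by deductions and coincidences alone. For related uses of missing $2$-cells, see \cite{MW05,Lo15}.

\begin{lemma}\label{complete}
\begin{enumerate}
\item If $G$ is complete and $G\to G'$ is a morphism, then $G'$ is complete. The converse holds for a fold.
\item If $G$ is complete and some $r$-cycle contains exactly one dart of an edge $e$, then $G-e$ is complete.
\item If $\pi_1(G)\to\Gamma$ is surjective, then $G$ becomes complete after finitely many paths with trivial vertex groups are attached, each at one of its ends.
\end{enumerate}
\end{lemma}
\begin{proof}
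Part (1) follows from the definition and Lemma~\ref{fold}.

For (2), the rest of the $r$-cycle is an $r$-path in $G-e$, so $G-e$ is connected. Under a morphism to a closed folded graph, this $r$-path extends to an $r$-cycle. Sending $e$ to the closing edge extends the morphism to $G$, the condition on labels being a consequence of \eqref{corner}.

For (3), take an ordinary base vertex. The group $\Pi$ is generated by the image of $\pi_1(G)$ and finitely many conjugates $yry^{-1}$. For each of them, attach a path reading $y$, followed by an $r$-path in which the last term of $\omega$ is deleted. If the new graph maps to a closed folded graph $W$, then $\pi_1(W)\to\Pi$ is surjective. Hence $W\cong R$.
\end{proof}

\begin{definition}
A \emph{complex} $Y$ is a labelled graph $Y^1$ together with a set of $r$-cycles, called \emph{faces}, such that each dart lies in at most one face. The \emph{dual graph} $D(Y)$ has one vertex for each face and a further vertex $\infty$. Each edge of $Y^1$ gives an edge of $D(Y)$ joining the faces that contain its two darts, where a dart in no face is assigned to $\infty$. We call $Y$ \emph{open} if $D(Y)$ is connected. The \emph{cost} of $Y$ is the number of edges minus the number of faces.
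\end{definition}

Let $\pi_1(Y)$ be the quotient of $\pi_1(Y^1)$ by the faces. It has a natural homomorphism to $\Gamma$.

\begin{lemma}\label{spine}
Let $Y$ be an open complex, $T$ a spanning tree of $D(Y)$, and $G$ the graph obtained from $Y^1$ by deleting the edges corresponding to $T$. Then $\pi_1(G)\to\pi_1(Y)$ is an isomorphism, and the number of edges of $G$ is the cost of $Y$. If $Y^1$ is complete, so is $G$.
\end{lemma}
\begin{proof}
An edge of $T$ adjacent to $\infty$ has one dart in a face and the other in no face. Deleting this edge and this face does not change the fundamental group, and it preserves completeness by Lemma~\ref{complete}~(2). In $D(Y)$ it contracts the edge. Repeat until no face is left.
\end{proof}

\section{Cancellation in charts}

Attach the presentation complex of $\langle c_j\mid c_j^{p_j}\rangle$ to the $j$-th cone vertex of $R$ for each $j$, and call the result $B_0$. Let $B$ be obtained from $B_0$ by attaching a $2$-cell along $r$. Then $\pi_1(B_0)=\Pi$ and $\pi_1(B)=\Gamma$. Collapsing the presentation complexes turns $B$ into the underlying surface $O$ of the orbifold $\mathbb{H}^2/\Gamma$, with a cell decomposition having $1$-skeleton $R$ and one face.

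By a \emph{chart} we mean a map $\varphi\colon\Sigma_g\to B$ of the following kind; compare \cite{Ka07}. There are finitely many disjoint closed discs, on each of which $\varphi$ is a characteristic map of the $2$-cell $r$. The rest of $\Sigma_g$ is mapped to $B_0$, transversely to the midpoints of the edges of $R$. By transversality, every homomorphism $\pi_g\to\Gamma$ is induced by a chart.

Each disc is positive or negative according to orientation. The preimage of the midpoints consists of \emph{arcs}, whose ends lie on discs, and circles, called \emph{hoops}. A disc has $2\ell$ such ends, one for each type of dart, and we call them its \emph{sides}. An arc is \emph{pure} if the discs at its ends have the same sign, and \emph{mixed} otherwise. Since $\Sigma_g$ is oriented, a pure arc joins sides of types $\tau$ and $\bar\tau$, while a mixed arc joins sides of the same type. A \emph{pure component} is a component of the union of the discs and arcs that contains no mixed arc.

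The components of the complement of the discs, arcs and hoops are called \emph{regions}. A region is mapped to a component of $B_0$ minus the midpoints, and such a component is either contractible or has fundamental group $C_j$. We obtain a labelled graph $G(\varphi)$ whose vertices are the regions and whose edges are the arcs and hoops. The group at a region of type $j$ is the image of its fundamental group in $C_j$, and the labels of the spokes are read along paths to a base point of the region. Each disc gives an $r$-cycle in $G(\varphi)$. If there are no discs, then by van Kampen's theorem $\varphi_*$ factors through an epimorphism $\pi_g\to\pi_1(G(\varphi))$.

Give each pure arc weight $\frac12$, and each mixed arc and each hoop weight $1$. We put
\[ \Phi(\varphi)=(\text{total weight})+\tfrac12\,\#\{\text{pure components}\}-\#\{\text{positive discs}\}. \]
For a chart without discs, this is the number of edges of $G(\varphi)$.

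We use two moves, neither of which changes $\varphi_*$.

\begin{itemize}
\item \emph{Cancellation.} Take a mixed arc, and a regular neighborhood of its union with the two discs at its ends. The boundary of this neighborhood is mapped to a path in $B_0$ followed by its reverse. Redefine $\varphi$ on the neighborhood by the obvious null-homotopy. The two discs and the arc disappear, and the remaining sides of equal type are joined in pairs.
\item \emph{Bridge move.} Take an embedded path $\delta$ in a region, joining two different boundary circles of the region. Suppose that its ends lie on arcs or hoops, and that $\varphi(\delta)$ is a null-homotopic loop in the corresponding piece of $B_0$ cut open at the midpoints. A homotopy near $\delta$ replaces these two arcs or hoops by their band sum along $\delta$.
\end{itemize}

\begin{lemma}\label{keep}
Both moves preserve the completeness of $G(\varphi)$.
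\end{lemma}
\begin{proof}
Let $\varphi'$ be the new chart. A cancellation along $e$ only joins regions together and joins the other arcs together. So there is a morphism $G(\varphi)-e\to G(\varphi')$. The $r$-cycle of either disc contains exactly one dart of $e$, and Lemma~\ref{complete}~(1) and (2) apply.

In a bridge move, the edges at the ends of $\delta$ conflict. Let $G'$ be the result of folding them. The move joins the regions on their far sides, just as the fold does. The region containing $\delta$ is cut along $\delta$, but remains connected. If two arcs are produced, they give edges with the same endpoints. When the cut region is of type $j$, its old group is generated by its new group and the ratio of the labels of these two edges. Hence folding them gives $G'$ again. If one end of $\delta$ is on a hoop, only one edge is produced. The hoop is mapped to a point, so the group of the cut region is unchanged, and $G(\varphi')\cong G'$. Now apply Lemma~\ref{complete}~(1).
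\end{proof}

\begin{lemma}\label{weight}
A cancellation does not increase $\Phi$. If it preserves $\Phi$, then it creates no pure component, and the weight of each new arc or hoop is the sum of the weights of the old arcs of which it is made.
\end{lemma}
\begin{proof}
The loss of the mixed arc is balanced by the loss of a positive disc. A new hoop is made of one mixed arc or of at least two arcs, and a new arc is made of at least two arcs. So in each case the old arcs have total weight at least $1$.

If a new arc is made of exactly two pure arcs, then one of them ends at the positive disc and the other at the negative disc, so the new arc is mixed. Therefore a new pure arc replaces old arcs of total weight at least $\frac32$, and it lowers the total weight by at least $1$. Each new pure component contains a new pure arc, and adds only $\frac12$ to $\Phi$. Both assertions follow.
\end{proof}

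\begin{prop}\label{cancel}
Suppose that a chart has equally many positive and negative discs. Then it can be changed into a chart without discs by a sequence of moves that do not increase $\Phi$. Bridge moves are used only when there is no mixed arc.
\end{prop}
\begin{proof}
If there is a mixed arc, we cancel along it. Suppose that discs remain but no arc is mixed, and let $C$ be a pure component. Since discs of both signs occur, some region is adjacent both to $C$ and to a hoop or another pure component. Choose an embedded path $\delta$ in this region from the hoop, or from an arc of the other component, to an arc of $C$.

The discs of $C$ all have the same sign. If the region is ordinary, its boundary circle along $C$ therefore runs monotonically around the ordinary vertex of $O$, and meets every half-edge at that vertex. If the region is of type $j$, then going from one arc to the next along this circle, in a fixed direction, always reads $c_j$ or always reads $c_j^{-1}$. In both cases we can prolong $\delta$ in a collar of the circle so that a bridge move along $\delta$ is possible.

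No arc disconnects $C$, because every disc has an even number of sides. So the move has one of the following effects.
\begin{enumerate}
\item It absorbs a hoop, and $\Phi$ decreases by $1$.
\item It unites two pure components of the same sign, and $\Phi$ decreases by $\frac12$.
\item It unites two pure components of opposite signs. Two pure arcs become two mixed arcs and two pure components disappear, so $\Phi$ is unchanged.
\end{enumerate}
After finitely many bridge moves we reach case (3), and can cancel again. The assertion follows by induction on the number of discs.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{handlebody}}]
If the image is not cocompact, it is a free product of cyclic groups, and Theorem~\ref{KN} applies. Suppose that the image is $\Gamma$, and represent $\rho$ by a chart. The universal cover of $B$ maps equivariantly to $\mathbb{H}^2$, each lift of the cell $r$ going to a fundamental polygon. So the Euler number of $\rho$ is a non-zero constant times the signed number of discs, and this number vanishes. By Proposition~\ref{cancel}, $\rho$ factors through an epimorphism $\pi_g\to\pi_1(G)$ for a labelled graph $G$. Apply Theorem~\ref{KN} to this epimorphism.
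\end{proof}

\section{Classification of epimorphisms of Euler number zero}

In this section we fix an epimorphism $\rho\colon\pi_g\to\Gamma$ of Euler number zero.

\subsection{Minimal complexes}

We say that a complex $Y$ \emph{carries} $\rho$ if $Y$ is open, $Y^1$ is complete, and $\rho$ is equivalent to a composite $\pi_g\to\pi_1(Y)\to\Gamma$ in which the first map is surjective. By Lemma~\ref{spine} and Theorem~\ref{KN}, any epimorphism $\pi_g\to\pi_1(Y)$ will then do. The choice of the base vertex is irrelevant, since $\rho$ is surjective.

By the proof of Theorem~\ref{handlebody} and Lemma~\ref{complete}~(3), some complex without faces carries $\rho$. We call $Y$ \emph{minimal} if it has the least cost among the complexes that carry $\rho$.

\begin{lemma}\label{conflict}
Let $e$ and $f$ be conflicting edges of a minimal complex $Y$. Then $e$ and $f$ have the same initial vertex and the same terminal vertex. Moreover, $D(Y)-\{e,f\}$ has a component $Z$ not containing $\infty$. The faces in $Z$ contain exactly one dart of $e$, only the oppositely directed dart of $f$, and both darts or neither dart of every other edge.
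\end{lemma}
\begin{proof}
Suppose that $D(Y)-\{e,f\}$ is connected, and apply Lemma~\ref{spine} to a spanning tree of it. The resulting graph carries $\rho$ and still contains $e$ and $f$. Folding them gives a graph of smaller cost that carries $\rho$, a contradiction.

So there is a component $Z$ not containing $\infty$. The sum of its faces is an integral $1$-cycle in the underlying graph of $Y^1$, supported on $\{e,f\}$ and with coefficients in $\{0,\pm1\}$. It is non-zero because $D(Y)$ is connected. Each face contains one dart of each type, so the coefficients of the edges of a given type add up to zero. Hence this cycle is $\pm(e-f)$. As $e$ and $f$ have one endpoint in common on the same side, they have both in common.
\end{proof}

\subsection{Almost coverings}

An \emph{almost covering} is a connected branched covering $S\to O$ of finite degree $n$, branched only over the cone points, with a distinguished point $w$ over the $j$-th cone point for some $j$. We require that the local degree $d$ at every other point over the $i$-th cone point divides $p_i$, and we give that point the order $p_i/d$. This is a version of the notion introduced by Dutra \cite{Du20}.

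Let $m$ be the local degree at $w$, and let $A$ be the orbifold fundamental group of $S-w$. It has a natural homomorphism to $\Gamma$. If $S$ has genus $\gamma$ and $S-w$ has $\nu$ points of order greater than $1$, then $A$ is a free product of cyclic groups of rank $2\gamma+\nu$.

For $K\leq C_j$ we define a complex $Y(S,K)$. Lift the cell decomposition of $O$ to $S$. Give a vertex other than $w$, of type $i$ and local degree $d$, the group $\langle c_i^d\rangle$, and label its spokes in accordance with \eqref{corner}. Give $w$ the group $K$, and cut $S$ open along one spoke at $w$. The spokes at $w$ are then $f_0,\ldots,f_m$, where $f_0$ and $f_m$ are the two copies of the cut spoke, and the faces $L_1,\ldots,L_m$ at $w$ are numbered so that $L_i$ contains $f_{i-1}\bar f_i$. Put $u(f_i)=c_j^{-i}$. Then
\[ \pi_1(Y(S,K))=A*K, \]
and the boundary loop $\zeta=\bar f_mf_0\in A$ reads $c_j^m$. The cost of $Y(S,K)$ is $n\ell-n+1$.

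\begin{prop}\label{almost}
If $\rho$ is not standard, then there is a minimal complex of the form $Y(S,K)$ with $m<[C_j:K]$.
\end{prop}
\begin{proof}
{\bf (A)} \emph{Adding faces.}
By Lemma~\ref{spine} there is a minimal complex without faces, and by Lemma~\ref{conflict} its graph is folded. Suppose that $Y$ is minimal and that $Y^1$ is folded but not closed. Choose an $r$-path that does not extend to an $r$-cycle. None of its darts lies in a face, since $Y^1$ is folded. Add an edge that closes it up to an $r$-cycle, and add this $r$-cycle as a face. The new complex is open and has the same fundamental group and the same cost, so it is minimal.

Repeat this step as long as possible. No vertex is added, and a folded graph with a given set of vertices has a bounded number of edges. So we reach a minimal complex $Y$ such that $Y^1$ is either folded and closed, or not folded.

In the first case $Y^1\cong R$ by completeness. The only $r$-cycle of $R$ contains every dart, so the open complex $Y$ has no face, and $\pi_1(Y)=\Pi$. By Theorem~\ref{KN}, $\rho$ is given by the tuple of all the generators followed by trivial entries. If $k\geq1$, Nielsen moves in $\Gamma$ replace $c_k$ by $1$. Thus $\rho$ is standard, contrary to the assumption.

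So the last added edge $e'$ conflicts with an edge $e$, and $Y^1-e'$ is folded. By Lemma~\ref{conflict}, $e$ and $e'$ have the same endpoints. Since $e$ did not close up the chosen $r$-path, they must be spokes from an ordinary vertex $y$ to a cone vertex $w$, say of type $j$, with labels in different cosets of $K=K_w$.

{\bf (B)} \emph{The branched covering.}
Let $Z$ be the set of faces given by Lemma~\ref{conflict}, and let $Y_Z$ be the subcomplex they form. Take a polygon for each face in $Z$, and glue each dart to its reverse, treating $e$ and $e'$ as one edge. We obtain a connected closed surface $S$ and a branched covering $S\to O$. The edges of $S$ are those of $Y_Z$, with $e$ and $e'$ identified.

Around a vertex of $S$ over the ordinary vertex of $O$, every type of half-edge occurs. Around a vertex over a cone point, the labels advance as in \eqref{corner}, so they run through all the cosets unless the edge $e=e'$ occurs there. As $Y^1-e'$ is folded, each vertex $v\neq w$ of $Y_Z$ therefore comes from exactly one vertex of $S$, and every edge of $Y$ at $v$ belongs to $Y_Z$. The local degree at $v$ is $1$ if $v$ is ordinary, and $[C_i:K_v]$ if $v$ is of type $i$.

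Only one vertex of $S$ corresponds to $w$, since a second one would have a spoke conflicting with $e$. So the spokes of $Y_Z$ at $w$ form a sequence $f_0,\ldots,f_m$ with $\{f_0,f_m\}=\{e,e'\}$, and after an isomorphism we have $u(f_i)=c_j^{-i}$. The $m$ spokes other than $e'$ lie in distinct cosets of $K$, and so do $f_0$ and $f_m$. Hence $m<[C_j:K]$, and $Y_Z=Y(S,K)$.

{\bf (C)} \emph{There are no other edges.}
A face outside $Z$ contains no dart of $e$ or $e'$, for otherwise its adjacent dart at $y$ would also lie in a face of $Z$. Thus $Y$ is the union of $Y_Z$ and a subcomplex $Y'$ that meets it only in $w$. With base vertex $w$, we have $\pi_1(Y)=A*\pi_1(Y')$, where $K$ is included in the second factor.

Suppose that $Y'$ has an edge. Then it has a spoke $f$ at $w$. Choose integers $s$ and $i$ with $u(f)c_j^{sm}=c_j^{-i}$ and $0\leq i<m$. Let $Y^*$ be obtained from $Y$ by multiplying the labels of all the spokes of $Y'$ at $w$ by $c_j^{sm}$. The faces are still $r$-cycles. The homomorphism to $\Gamma$ changes by the automorphism of $A*\pi_1(Y')$ that conjugates the second factor by $\zeta^s$.

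A morphism from the graph of $Y^*$ to a folded graph identifies $f_0$ with $f_m$, so the group at the image of $w$ contains $c_j^m$. The same map is therefore a morphism from $Y^1$. It follows that the graph of $Y^*$ is complete, and that $Y^*$ is minimal. But in $Y^*$ the spokes $f$ and $f_i$ conflict and have different initial vertices. This contradicts Lemma~\ref{conflict}. Hence $Y=Y(S,K)$.
\end{proof}

We shall use the following observation twice. Suppose that $S\to O$ factors through a branched covering $S'\to O$ whose local degree $t$ at the image of $w$ divides $p_j$, and that $K\leq\langle c_j^t\rangle$. Then $S'\to O$ is an orbifold covering, and the image of $A*K$ lies in the corresponding subgroup of $\Gamma$. Since $\rho$ is surjective,
\begin{equation}\label{degree one}
S'\to O\ \text{ has degree one if $Y(S,K)$ carries $\rho$.}
\end{equation}

\begin{prop}\label{rank}
Suppose that $\rho$ is not standard and that $Y(S,K)$ is minimal. Then $n>1$, $K=1$ and $g=\rank A$.
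\end{prop}
\begin{proof}
By Theorem~\ref{KN}, $\rho$ is given by a tuple consisting of generators of the factors of $A$, followed, if $g>\rank A$, by a generator $\kappa$ of $K$ and by trivial entries. Here $\kappa=1$ is allowed. If $n=1$, then $A=\Gamma_j$ surjects onto $\Gamma$. Nielsen moves make the remaining entries trivial, so $\rho$ is standard by Corollary~\ref{standard}. Hence $n>1$.

Suppose that $g>\rank A$, as is the case if $K\neq1$. Put $K'=K\langle c_j^m\rangle$. Since $K'$ is a finite cyclic group, the Chinese remainder theorem gives an integer $s$ such that $\kappa c_j^{sm}$ generates $K'$. As $\zeta\in A$ reads $c_j^m$, Nielsen moves replace $\kappa$ by $\kappa c_j^{sm}$. Therefore $Y(S,K')$ also carries $\rho$, and it is minimal.

The index $t=[C_j:K']$ divides $m$ and $p_j$. If $t<m$, then $f_0$ and $f_t$ conflict in $Y(S,K')$ and have different initial vertices, contrary to Lemma~\ref{conflict}. If $t=m$, then \eqref{degree one} with $S'=S$ gives $n=1$, again a contradiction.
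\end{proof}

\subsection{Twisting along the elliptic curve}

We now use that $\rho$ may extend over several different handlebodies.

\begin{prop}\label{cyclic}
Suppose that $Y(S,1)$ is minimal and that $g=\rank A$. Then $\gcd(m,p_j)=1$, and $S\to O$ is a cyclic covering of degree $m$.
\end{prop}
\begin{proof}
{\bf (A)} \emph{Twisted doubles.}
Let $S_0$ be obtained from $S$ by deleting small open discs about $w$ and about the $\nu$ points of order greater than $1$. The covering gives a map $S_0\to B$ inducing $\pi_1(S_0)\to A\to\Gamma$, with one positive disc in each face of $S$ and one arc across each edge. The boundary circle about $w$ consists of $m$ steps, one in each face $L_i$, and each step is mapped in the same way around the loop $c_j$. We read the index of $L_i$ modulo $m$.

For $t\in\Z$, glue $S_0$ to a second copy with the opposite orientation. On the circle about $w$, glue the step in $L_i$ of the first copy to the step in $L_{i+t}$ of the second. On the other circles use the identity. The result is a closed surface of genus $2\gamma+\nu=g$ with a chart $\varphi_t$.

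The homomorphism $(\varphi_0)_*$ factors through an epimorphism onto $A$, so it is equivalent to $\rho$. Identify the domain of $\varphi_t$ with that of $\varphi_0$ by twisting a collar of the circle about $w$ through $t$ steps. Then $(\varphi_t)_*$ differs from $(\varphi_0)_*$ only in that a path picks up a factor $c_j^{\pm t}$ each time it crosses the collar. So $(\varphi_t)_*$ depends only on $t$ modulo $p_j$. If $t$ is a multiple of $m$, the twist is a power of a Dehn twist.

From now on let $t=\gcd(m,p_j)$. It is congruent to a multiple of $m$ modulo $p_j$, so $(\varphi_t)_*$ is equivalent to $\rho$.

{\bf (B)} \emph{Cancelling the discs.}
The graph $G(\varphi_t)$ is complete, because it receives a morphism from the graph of $Y(S,1)$. The chart $\varphi_t$ has $2n\ell$ pure arcs, two pure components and $n$ positive discs. Thus
\[ \Phi(\varphi_t)=n\ell+1-n, \]
which is the cost of $Y(S,1)$.

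The spoke between $L_m$ and $L_1$ in the first copy continues across the circle about $w$ as the spoke between $L_t$ and $L_{t+1}$ in the second. Perform the bridge move along these two spokes, and call the new chart $\psi$. Then $\Phi(\psi)=\Phi(\varphi_t)$, and $\psi$ has no pure component. It has exactly two mixed arcs. One joins the positive disc $L_1$ to the negative disc $L_{t+1}$, and the other joins the positive disc $L_m$ to the negative disc $L_t$.

Apply Proposition~\ref{cancel} to $\psi$. By Lemma~\ref{keep}, we end with a graph that carries $\rho$, and it has at most $\Phi(\psi)$ edges. By minimality, $\Phi$ is constant throughout. By Lemma~\ref{weight}, no pure component ever appears, so the process consists of exactly $n$ cancellations. They define a permutation $\beta$ of the faces of $S$: the positive disc $L$ is cancelled against the negative disc $\beta(L)$.

{\bf (C)} \emph{The permutation $\beta$ is a covering transformation.}
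Consider the graph whose vertices are the sides of all the discs of $\psi$. Its edges are the arcs of $\psi$, together with a link from each side of each positive disc $L$ to the side of the same type of the negative disc $\beta(L)$. This graph is a union of cycles. During the process, the arcs of a cycle are joined up into either a hoop or a mixed arc along which we cancel. Both have weight $1$. So by Lemma~\ref{weight}, the arcs of each cycle consist of one mixed arc or of two pure arcs.

For a type $\tau$ of dart, let $\sigma_\tau(L)$ be the face of $S$ adjacent to $L$ along its side of type $\tau$. If the arc at this side of the positive disc $L$ is pure, then the other arc in its cycle joins $\beta(L)$ to $\beta(\sigma_\tau(L))$, and so
\[ \sigma_\tau(\beta(L))=\beta(\sigma_\tau(L)). \]
The cycles of the two mixed arcs give $\beta(L_1)=L_{t+1}$ and $\beta(L_m)=L_t$, which is the same equation at the two remaining sides. Hence $\beta$ commutes with every $\sigma_\tau$, and defines a covering transformation of $S\to O$. It fixes $w$ and rotates about it by $t$ steps.

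The local degree of $S/\langle\beta\rangle\to O$ at the image of $w$ is $t$, which divides $p_j$. By \eqref{degree one}, we have $S/\langle\beta\rangle=O$. Thus $t=1$, and $S\to O$ is a cyclic covering totally ramified at $w$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Suppose that $\rho$ is not standard. By Propositions~\ref{almost}, \ref{rank} and~\ref{cyclic}, it is equivalent to a composite $\pi_g\to A\to\Gamma$, where the first map is surjective and $g=\rank A$. Here $A$ is the kernel of a homomorphism $\chi\colon\Gamma_j\to\Z/m$, and
\[ \chi(c_j)=1,\qquad 1<m<p_j,\qquad \gcd(m,p_j)=1 . \]
Choose geometric generators $u_1,v_1,\ldots,u_\gamma,v_\gamma,x_1,\ldots,x_\nu$ of $A$, where the $x_i$ have finite order and
\[ c_j^m=[u_1,v_1]\cdots[u_\gamma,v_\gamma]x_1\cdots x_\nu . \]
By Theorem~\ref{KN}, $\rho$ is given by the image of this tuple in $\Gamma$.

Suppose that $\nu\geq1$. Then Nielsen moves replace $x_\nu$ by $c_j^m$. In $\Gamma$ this element generates $\langle c_j\rangle$, so Proposition~\ref{moves}~(2) replaces it by $c_j$. The new tuple is the image of a tuple in $\Gamma_j$ generating a subgroup that contains $A$ and $c_j$, that is, all of $\Gamma_j$. By Corollary~\ref{standard}, $\rho$ is standard, a contradiction.

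So $\nu=0$ and $A$ is free. Hence $\chi(c_i)$ has order $p_i$ for every $i\neq j$. Since $\chi(c_j)=-\sum_{i\neq j}\chi(c_i)$ generates $\Z/m$, the integer $m$ is the least common multiple of these $p_i$. In particular $k\geq2$, and $j=k$ because $p_j>m$. Therefore $\Gamma$ is exceptional, $g=g_\Gamma$, and $\rho$ is equivalent to $\rho_\chi$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{image}}]
If $\Gamma$ is not cocompact, use Theorem~\ref{KN}. Otherwise, (1) follows from Theorem~\ref{main}. For (2), it is enough to show that the stabilization of $\rho_\chi$ is standard. It is given by the image of a basis of $\ker\chi$, followed by $1$. This basis generates $\Gamma$, so Nielsen moves replace the last entry by $c_k$. Since $\ker\chi$ and $c_k$ generate $\Gamma_k$, Corollary~\ref{standard} applies.
\end{proof}

\begin{example}
Let $\Gamma$ have signature $(0;2,\ldots,2,p)$, where $k\geq4$ is even and $p\geq 3$ is odd. Then $\Gamma$ is exceptional, $\chi$ is unique, and $g_\Gamma=k-2$. There is no standard epimorphism in this genus, so $\rho_\chi$ represents the only class. These are the Fuchsian groups of unexpectedly small rank found in \cite{PRZ}. They show that case (2) of Theorem~\ref{main} is needed in every even genus.
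\end{example}

\section{Genus two and Seifert homology spheres}

The invariant in the next proof is the one by which March\'e--Wolff \cite{MW16} divide the representations of Euler number zero in genus two into two invariant parts.

\begin{proof}[{\bf Proof of Theorem~\ref{genus two}}]
By Corollary~\ref{image}, there is at most one class unless $\Gamma$ is exceptional with $g_\Gamma=2$. In that case $\chi$ defines an action of $\Z/m$ on a torus with a fixed point. So $m$ is $2$, $3$, $4$ or $6$, and the signature of $\Gamma$ is
\[ (0;2,2,2,p),\quad (0;3,3,p),\quad (0;2,4,p)\quad\text{or}\quad (0;2,3,p), \]
respectively, with $p$ prime to $m$. Conversely, each Fuchsian group of this kind is exceptional with $g_\Gamma=2$, since hyperbolicity gives $p>m$. In each case there is exactly one $\chi$, whose values on $c_1,\ldots,c_{k-1}$ are $(1,1,1)$, $(1,1)$, $(2,1)$ and $(3,2)$, respectively. For the first signature there is no standard epimorphism in genus two. For the other three, it remains to distinguish $\rho_\chi$ from $\rho_{(c_1,c_2)}$.

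The hyperelliptic involution $\iota$ of $\Sigma_2$ extends over the standard handlebody, and up to an inner automorphism it inverts both free generators. Let $\rho=\rho_{(x,y)}$ have image $\Gamma$, and suppose that $J\in PGL(2;\R)$ conjugates $x$ and $y$ to their inverses. Then $\rho\circ\iota_*$ is conjugate to $\rho$ by an element of $\Gamma J$. The conjugating element is unique, since $\Gamma$ has trivial centralizer. As $\iota$ is central in the mapping class group, whether $J$ preserves the orientation of $\mathbb{H}^2$ depends only on the equivalence class of $\rho$.

For the pair $(c_1,c_2)$, we can take for $J$ the reflection in the geodesic through their fixed points. For a basis $(x,y)$ of $\ker\chi$, the commutator is conjugate to $c_k^{\pm m}$, which is a non-trivial elliptic element of $\Gamma$. Lifting $x$ and $y$ to $SL(2;\R)$, we can take $J=xy-yx$, and
\[ \det J=2-\operatorname{tr}[x,y]>0 . \]
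This $J$ preserves the orientation. Hence the two classes are distinct.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{seifert}}]
The manifold $M$ is aspherical, and $G=\pi_1(M)$ is a perfect torsion-free group. It is a central extension of $\Gamma$ by an infinite cyclic group $\langle z\rangle$, and $\Gamma$ is a cocompact Fuchsian group with $h=0$. The preimage of $\langle c_i\rangle$ in $G$ is torsion-free abelian and contains $\langle z\rangle$ with finite index, so it is generated by one element $q_i$. It suffices to show that every epimorphism $\widetilde\rho\colon\pi_g\to G$ is equivalent to $\rho_{\y}$ with $\y=(q_1,\ldots,q_{k-1},1,\ldots,1)$.

Since $H_2(G;\Z)=0$, the projection of $\widetilde\rho$ to $\Gamma$ has Euler number zero. By Theorem~\ref{main} it is standard. So we may assume that $\widetilde\rho$ maps the $i$-th handle into $\langle q_i\rangle$ for $i<k$, and the other handles into $\langle z\rangle$. By Proposition~\ref{moves}~(2), $\widetilde\rho$ is then given by a tuple
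\[ (q_1^{n_1},\ldots,q_{k-1}^{n_{k-1}},z^{n_k},\ldots,z^{n_g}). \]
The first $k-1$ entries generate $G$ modulo the central subgroup $\langle z\rangle$. So the subgroup they generate contains $[G,G]=G$, and Nielsen moves make the remaining entries trivial. There is at least one such entry, because $g\geq k$. For $i=1,\ldots,k-1$ in turn, replace a trivial entry by $q_i$, use it to replace $q_i^{n_i}$ by $1$, and exchange the two entries. We obtain $\y$, as required.
\end{proof}

\end{document}
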